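\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\X{{\cal X}}
\def\T{{\cal T}}
\def\G{{\cal G}}
\def\Tr{{\mathrm{Tr}}}
\def\tr{{\mathrm{tr}}}
\def\Re{{\mathrm{Re}\,}}
\def\e{\varepsilon}

\title{\huge Finite dimensional commuting squares in arbitrary subfactors.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the ultrapower of any extremal subfactor of index at least $16$
contains, as a nondegenerate commuting square, every finite dimensional Markov
inclusion of the same index. When the index is an integer $n$, the ultrapower
therefore has a Pimsner--Popa basis of unitaries, and the basis can be chosen
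to form any group of order $n$.
\end{abstract}

\section{Introduction}
A subfactor of finite index resembles a subgroup of finite index, and a good
part of the theory consists in finding out how far the likeness goes. Here are
two examples. Pimsner and Popa showed in \cite{PP1} that finite index is
equivalent to the existence of a finite module basis, which takes the place of
a set of coset representatives. Jones and Xu used this in \cite{JX} to decide
when an intersection of finitely many finite index subfactors has finite index.
For subgroups it always does. For subfactors it does exactly when the
conditional expectations generate a finite dimensional algebra.

A basis is however a weak substitute for coset representatives. It is obtained
by comparing projections in the basic construction, and little is known about
the algebra that its elements can be made to generate. The first thing one
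would like to know was asked by Popa (\cite[\S3.5]{P5}):

\medskip
$\cal Q$: {\it Does an irreducible subfactor of integer index have an
orthonormal basis consisting of unitaries?}
\medskip

The answer is yes for subfactors coming from subgroups, and for various classes
of regular subfactors (\cite{CS}, \cite{BG}). In those cases the unitaries are
supplied by a symmetry. A general subfactor has no such symmetry, and its
standard invariant may consist of the Jones projections alone.

One way to get a unitary basis for $N\subset M$, of index $n$, is to find a
copy of ${\mathbb C}^n$ in $M$ on which $E_N$ is the trace. This is a
nondegenerate commuting square whose small side is
${\mathbb C}\subset{\mathbb C}^n$, a {\it graphage} in the language of
\cite{P5}. The small side of a graphage must be a Markov inclusion of the same
index as $N\subset M$, and we will see that $N\subset M$ must be extremal. So
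there is a stronger question, which is not tied to integer index:

\medskip
$\cal Q$': {\it Does an extremal subfactor contain, as a commuting square,
every Markov inclusion of the same index?}
\medskip

Commuting squares are normally used in the other direction, to build
subfactors. When all four algebras are finite dimensional they are hard to find
and subject to strong restrictions (\cite{Sc}, \cite{BN}, \cite{NP}). Inside a
given subfactor, the closest earlier work concerns a single projection with
scalar expectation (Popa \cite{P1}, C\'aceres \cite{Ca}).

In this paper we answer $\cal Q$', and hence $\cal Q$, in the affirmative for
the ultrapower of every extremal subfactor of index at least $16$. In the
subfactor itself this gives an affirmative answer up to an arbitrarily small
error in $\|\cdot\|_2$. Nothing is assumed about the factors or the standard
invariant, so the result covers for instance every irreducible intersection of
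index at least $16$ produced by the criterion of \cite{JX}. We do not remove
the error inside $M$, and we do not treat indices below $16$.

The unknown in $\cal Q$' is a unitary which has to equal its own conjugate. We
minimize the distance between the two, allowing only unitaries whose moments
are Temperley--Lieb diagrams. This class is stable under perturbation by free
circular elements, and a second variation built from a long word of
Jones--Wenzl projections shows that the minimum is zero. Several ingredients
come from elsewhere. Freeness in ultrapowers is due to Popa (\cite{P3},
\cite{P4}). The class of unitaries is modelled on his universal construction
\cite{P2}, in the diagrammatic form of Guionnet, Jones and Shlyakhtenko
\cite{GJS}. Second variations were used by Frankel \cite{Fr} to make
submanifolds intersect, and by Banica and Nechita \cite{BaN} for almost
Hadamard matrices. Our test vectors were suggested by the shift that Vergnioux
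found on quantum Cayley trees \cite{Ve}. Approximate solutions of related
equations were obtained for free orthogonal quantum groups, by a different
method, in \cite{BCV}.

In \S2 we fix notation and collect the results that we quote. In \S3 we set up
a calculus of boxes and define the class of planar unitaries. In \S4 we prove
Th.~\ref{key} by means of three lemmas, deduce the answer to $\cal Q$' in
Th.~\ref{main}, and apply it to $\cal Q$ in Cor.~\ref{bases}.

\section{Preliminaries}
Let $N\subset M$ be II$_1$ factors with trace $\tau$ and
$[M:N]=\delta^2<\infty$. Let $M\subset M_1\subset\cdots\subset M_\infty$ be the
tower of \cite{J1}, with Jones projections $e_1=e_N,e_2,\dots$. Let $\{m_i\}$
be a basis of $M$ over $N$, so that $x=\sum_i m_iE_N(m_i^*x)$ for $x\in M$ and
$\sum_i m_im_i^*=\delta^2$. The subfactor is {\it extremal} if the scalar
$\tau'(x)=\delta^{-2}\sum_i m_ixm_i^*$ equals $\tau(x)$ for all
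$x\in N'\cap M$. Irreducible subfactors are extremal. We fix a free ultrafilter
$\omega$. The inclusion $N^\omega\subset M^\omega$ has the same basis and the
same higher relative commutants as $N\subset M$.

Edges of a graph are taken with both orientations. An edge or path $f$ has
source $s(f)$, target $t(f)$ and reverse $\bar f$.

\begin{definition}\label{markov}
Let $A\subset B$ be a unital inclusion of at most countable direct sums of
matrix algebras, with a faithful normal tracial state. Suppose its inclusion
graph $\Gamma$ is connected, and call the summands of $A$ the even vertices and
those of $B$ the odd vertices. It is a Markov inclusion of index $\delta^2$ if
there are a positive function $\mu$ on the vertices and a constant $K$ such
that
$$\sum_{s(f)=v}\mu(t(f))=\delta\mu(v)\quad\mbox{for every vertex }v,$$
and a minimal projection at $v$ has trace $\mu(v)/K$ for $v$ even and
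$\mu(v)/K\delta$ for $v$ odd.

We say that $N\subset M$ contains $A\subset B$ if there is a trace preserving
embedding of $B$ in $M$ with $A\subset N$ and $E_N|_B=E_A$.
\end{definition}

For finite $\Gamma$ this says that $\delta=\|\Gamma\|$ and that the trace is
the Markov trace. In general $\mu$ is summable, and we normalize it by
$\sum_v\mu(v)^2=1$. The eigenvalue equation shows that the ratio of $\mu$ at
adjacent vertices is at most $\delta$, and that degrees are at most $\delta^2$.
The next lemma is a version of a construction of Shearer \cite{Sh}.

\begin{lemma}\label{graph}
For every $\delta\geq4$ there is a Markov inclusion of index $\delta^2$.
\end{lemma}
\begin{proof}
Take a half line $v_0,v_1,\dots$ and attach $k_i$ leaves of weight
$\mu(v_i)/\delta$ to $v_i$. With $\rho_i=\mu(v_{i+1})/\mu(v_i)$, the eigenvalue
equation reads $\rho_i=\delta-k_i/\delta-1/\rho_{i-1}$, the last term being
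absent for $i=0$. Since $\delta\geq4$ we can choose the $k_i\geq0$ in turn so
that $1/2\leq\rho_i<3/4$. Then $\mu$ is summable, and we take $A$ abelian.
\end{proof}

We write $E_{M'}$ for the orthogonal projection onto the $M$-central vectors of
a bimodule, and similarly $E_{N'}$. On $M_k^\omega$ it is the trace preserving
expectation onto the finite dimensional algebra $M'\cap M_k$.

\begin{lemma}\label{basic}
(1) If $N\subset M$ is extremal and $z\in N'\cap M_k$, then
$E_{M'}(z)=\delta^{-2}\sum_i m_izm_i^*$.\par
(2) Put $v_j=e_je_{j-1}\cdots e_1$. The map
$x_0\otimes\cdots\otimes x_k\mapsto x_0v_1x_1\cdots v_kx_k$ is a multiple of an
isometric $M$-bimodule isomorphism of $M\otimes_N\cdots\otimes_NM$ onto
$M_k$.\par
(3) Let $\cal B$ be a separable von Neumann algebra generated by elements of
$\bigcup_kM_k^\omega$ and containing every $M'\cap M_k$. There is a countable
free circular family $\{z_f\}$ in $M^\omega$, with $\tau(z_fz_f^*)=1$, which is
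free from $\cal B$ with amalgamation over $M'\cap M_\infty$.
\end{lemma}
\begin{proof}
For (1) and (2) see \cite{PP2}, \cite{Bi} and \cite[\S4.1]{J2}. For (3), take
any free circular family in $M^\omega$ and enlarge $\cal B$ to contain it.
Popa's theorem (\cite{P3}, \cite[Th.~0.1]{P4}), applied to
$M\subset M_\infty$, gives a Haar unitary in $M^\omega$ which is free from
$\cal B$ with amalgamation over the relative commutant. Conjugate the family by
this unitary.
\end{proof}

In (3), the expectation onto $\cal B$ of a word in $\cal B$, $z_f$ and $z_f^*$
is given by Wick's rule. One sums over the noncrossing pairings which match
each $z_f$ with a $z_f^*$, and evaluates a pairing from the inside out,
replacing $z_fbz_f^*$ or $z_f^*bz_f$ by $E_{M'}(b)$.

\section{Planar families of boxes}
In this section and in \S\ref{realsec} we fix an extremal subfactor
$N\subset M$ and a Markov inclusion $(\Gamma,\mu,K)$, both of index $\delta^2$.

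\subsection{Preliminaries on boxes}
Put $P_v=N$ for $v$ even and $P_v=M$ for $v$ odd. Let $\Tr$ be $K\tau$ on $N$
and $K\delta\tau$ on $M$, and choose projections $r_v\in P_v$ with
$\Tr(r_v)=\mu(v)$.

Let $X_k$ be the relative tensor product of $k$ copies of $M$, regarded
alternately as an $N$--$M$ and an $M$--$N$ bimodule. There are two such
products, and a vertex $v$ on the left selects the one which is a left
$P_v$-module. For $k=0$ it is $P_v$. Put
$\overline{x_1\otimes\cdots\otimes x_k}=x_k^*\otimes\cdots\otimes x_1^*$. There
are caps
$$x\otimes_My\mapsto\delta^{1/2}E_N(xy),\qquad x\otimes_Ny\mapsto\delta^{-1/2}xy,$$
and cups, given by the central vectors $\delta^{1/2}\,1\otimes_M1$ and
$\delta^{-1/2}\sum_i m_i\otimes_Nm_i^*$. They satisfy the Temperley--Lieb
relations with loop value $\delta$. The normalization of $\Tr$ makes the caps
of $\bar y\otimes x$ and $x\otimes\bar y$ have the same trace.

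\begin{definition}
Let $k\equiv l\pmod 2$. A box $x\in\X_{k,l}$ is a norm bounded family
$(x_\gamma)$, indexed by the paths of length $l$ in $\Gamma$, with
$x_\gamma\in r_{s(\gamma)}X_kr_{t(\gamma)}$. We picture it with $k$ strings on
top and $l$ at the bottom. Juxtaposition and conjugation are defined by
$$(x\otimes y)_{\gamma\gamma'}=x_\gamma\otimes y_{\gamma'},\qquad
\bar x_{\bar\gamma}=\overline{x_\gamma}.$$
\end{definition}

Temperley--Lieb diagrams act on the top strings through the caps and cups
above. They act on the bottom strings as in the graph planar algebra: a cup
inserts $f\bar f$ in the path and a cap deletes it, both with coefficient
$(\mu(t(f))/\mu(s(f)))^{1/2}$. The two actions commute. We write $px$ and $xp$
for the action of a Temperley--Lieb element $p$ on the top and on the bottom.
We let $\T$ be the space of boxes obtained by these actions from
$1=(r_v)\in\X_{0,0}$. It is finite dimensional in each $\X_{k,l}$.

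On $\X_{0,0}$ put $\tr(x)=\sum_v\mu(v)\Tr(x_v)$, so that $\tr(1)=1$. Closing
$\bar y\otimes x$ by nested caps and applying $\tr$ gives the inner product
$$\langle x,y\rangle=\sum_\gamma\sqrt{\mu(s(\gamma))\mu(t(\gamma))}\;
\Tr(\mbox{cap of }\overline{y_\gamma}\otimes x_\gamma).$$
The norm $\|x\|$ always refers to it. The formula shows that
$\langle x,y\rangle=\langle\bar y,\bar x\rangle$, so the boxes in a closed
diagram can be permuted cyclically.

For a fixed vertex $v$, the entries $(\mu(t(f))/\mu(v))^{1/4}x_f$ of
$x\in\X_{1,1}$ define a map of right modules from
$\bigoplus_{s(f)=v}r_{t(f)}P_{t(f)}$ to $r_vX_1$. Both modules have dimension
$\delta\mu(v)$. Taking the product over $v$, their endomorphism algebras are
$\X_{0,2}$ and $\X_{2,0}$. Thus $\X_{0,2}$ and $\X_{2,0}$ are finite von
Neumann algebras, with the two cups as units, and $\X_{1,1}$ is the space of
operators between them. Capping and applying $\tr$ gives faithful traces on
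these algebras, again written $\Tr$, with $\Tr(1)=\delta$.

We sometimes label top strings by $i,j,\dots$ and bottom strings by
$a,b,\dots$. A repeated label means that two strings are joined, and the order
of the factors is the order of the boxes. For $x,y\in\X_{1,1}$ we then have
$$(x^*y)_{ab}=\bar x_{ia}y_{ib},\qquad (xy^*)_{ij}=x_{ia}\bar y_{ja},\qquad
\langle x,y\rangle=\Tr(y^*x).$$
A box $U\in\X_{1,1}$ is {\it unitary} if $U^*U=1$ and $UU^*=1$.

Finally we define $E$ on $\X_{k,l}$. If $\gamma$ is a loop at $v$ put
$$E(x)_\gamma=\tau(r_v)^{-1}\,r_v\,E_{P_v'}(x_\gamma),$$
and otherwise put $E(x)_\gamma=0$. This is an orthogonal projection. It
commutes with both Temperley--Lieb actions, fixes $\T$ and preserves $\tr$.

From now on boxes have their entries over $N^\omega\subset M^\omega$, unless we
say otherwise. Such a box is represented by a uniformly bounded sequence of
boxes over $N\subset M$. All the operations above, including $E$ and the norm,
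can be computed along $\omega$, because the weights are summable. A unitary box
is represented by a sequence of unitary boxes, by lifting for each $v$
separately.

\subsection{Circular boxes}
\begin{definition}
For a set $\G$ of boxes, consider the linear combinations of Temperley--Lieb
diagrams applied to juxtapositions of elements of $\G$ and their conjugates.
Let $[\G]$ be the set of boxes which are $\|\cdot\|$-limits of these. We call
$\G$ planar if $E([\G])\subset\T$.
\end{definition}

It is enough to test planarity on juxtapositions. The set $[\G]$ is closed
under all the operations above, and $[\G]\cap\X_{0,2}$ is a von Neumann
algebra. Every subset of $[\G]$ is planar if $\G$ is.

\begin{lemma}\label{fresh}
Let $\G$ be a countable planar set. There is $c\in\X_{1,1}$ such that $E$ of a
juxtaposition of $c$, $\bar c$ and elements of $[\G]$ is computed as follows.
Sum over the noncrossing pairings which match each $c$ with a $\bar c$. Working
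from the inside out, replace $c\otimes y\otimes\bar c$ or
$\bar c\otimes y\otimes c$ by $E(y)$ enclosed in one top cup and one bottom
cup. Apply $E$ to the result. In particular $\G\cup\{c\}$ is planar.
\end{lemma}
\begin{proof}
Write the entries of the boxes in $\G$ as finite sums of elementary tensors.
Apply Lemma \ref{basic}(3) to an algebra containing all their factors, the
$r_v$ and the Jones projections, indexing the $z_f$ by the oriented edges. Put
$$c_f=K^{1/2}\delta^{3/4}\big(\mu(s(f))\mu(t(f))\big)^{-1/4}\,r_{s(f)}z_fr_{t(f)}.$$
This family is bounded, since freeness gives
$\|rz_fr'\|_\infty\leq\tau(r)^{1/2}+\tau(r')^{1/2}$ for the projections in
question.

By Lemma \ref{basic}(2), an entry of a juxtaposition is a sum of words to which
Wick's rule applies. The $v_j$ commute with $N$, so a segment of such a word is
the image of the corresponding tensor under an $M$-bimodule map. Such a map
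commutes with $E_{M'}$. Hence the rule replaces $z_f\otimes y_\gamma\otimes z_f^*$
by $E_{M'}(1\otimes y_\gamma\otimes1)$, where $\gamma$ is necessarily a loop at
$t(f)$. Write $E(y)_\gamma=r_{t(f)}\zeta$ with $\zeta$ central.

If $t(f)$ is odd, this vector is $\tau(r_{t(f)})\,1\otimes\zeta\otimes1$. If
$t(f)$ is even, Lemma \ref{basic}(1) shows that it is
$\tau(r_{t(f)})\,\delta^{-2}\sum_i m_i\otimes\zeta\otimes m_i^*$. In both cases
it equals $K^{-1}\delta^{-3/2}\mu(t(f))$ times $\zeta$ enclosed in a top cup.
Multiplying by the square of the constant in $c_f$ leaves
$(\mu(t(f))/\mu(s(f)))^{1/2}$, which is the coefficient of the bottom cup.

The computation for $\bar c\otimes y\otimes c$ is the same. The rule extends
from $\G$ to $[\G]$ by linearity and continuity, and each of its terms lies in
$\T$.
\end{proof}

We say that $c$ is {\it circular over} $\G$.

\begin{lemma}\label{max}
There are planar unitary boxes, and $F(U)=\Re\langle U,\bar U\rangle$ attains
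its maximum on the set of them.
\end{lemma}
\begin{proof}
Let $c$ be circular over the empty set. In $\Tr((c^*c)^m)$ each noncrossing
pairing gives $m+1$ loops, counting top and bottom together. So $c^*c/\delta$
has the Catalan numbers as moments, and its distribution has no atom at $0$.
The same holds for $cc^*$. The polar part of $c$ is therefore a unitary in
$[c]$.

Next take planar unitaries $U_m$ with $F(U_m)\to\sup F$. From a sequence
representing $U_m$ choose a unitary box $V_m$ over $N\subset M$ with two
properties: $|F(V_m)-F(U_m)|<1/m$, and $E$ of every juxtaposition of at most
$m$ copies of $V_m$ and $\bar V_m$ is within $1/m$ of $\T$. The sequence
$(V_m)$ represents a planar unitary at which $F$ is maximal.
\end{proof}

\section{Commuting squares in the ultrapower}
\subsection{Self-conjugate unitaries}\label{realsec}
\begin{theorem}\label{key}
Suppose $\delta\geq4$, and let $U$ maximize $F$ among planar unitary boxes.
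Then $U=\bar U$.
\end{theorem}

We break the proof into three lemmas. The first gives the conditions for a
maximum, the second controls two sequences of words in $U$, and the third turns
these words into a variation of $U$.

Put $S=U^*\bar U$ and $S'=\bar UU^*=USU^*$. We must show that $S=1$. Let $c$ be
circular over $\{U\}$. Say that a box is {\it linear in $c$} if it is a linear
combination of Temperley--Lieb diagrams applied to boxes $x\otimes c\otimes x'$
with $x,x'\in[U]$. For $y\in\X_{1,1}$ define
$$(\Sigma y)_{ib}=U_{ia}y_{ja}U_{jb},\qquad (S_Ly)_{ia}=S_{ab}y_{ib},\qquad
(S_Ry)_{ja}=y_{ia}S'_{ij}.$$

\begin{lemma}\label{variation}
$S$ is self-adjoint, and for every $y\in\X_{1,1}$ which is linear in $c$,
\begin{equation}\label{hess}
2\Re\langle\Sigma y,y\rangle+\langle S_Ly,y\rangle+\langle S_Ry,y\rangle\geq0.
\end{equation}
\end{lemma}
\begin{proof}
Let $X\in[U,c]\cap\X_{0,2}$ be self-adjoint. By Lemma \ref{fresh} the unitary
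$Ue^{itX}$ is planar. The bilinear form $\langle x,\bar y\rangle$ is symmetric,
so
$$F(Ue^{itX})=F(U)+2t\,\Re\big(i\Tr(S^*X)\big)
-t^2\,\Re\big(\langle UX,\overline{UX}\rangle+\Tr(S^*X^2)\big)+O(t^3).$$
The linear term must vanish, and taking $X=i(S-S^*)$ gives $S=S^*$. The
quadratic term gives $\Re\langle UX,\overline{UX}\rangle+\Tr(SX^2)\geq0$.

Now take $X=x+x^*$ with $x=U^*\bar y$. Then
$UX=\bar y+U\bar y^*U=\bar y+\Sigma y$. A closed diagram containing two copies
of $c$ and no $\bar c$ vanishes, and so does its conjugate. Hence
$\langle UX,\overline{UX}\rangle=2\langle\Sigma y,y\rangle$ and
$\Tr(SX^2)=\Tr(Sx^*x)+\Tr(Sxx^*)$. Finally
\begin{align*}
\Tr(Sx^*x)&=\tr(S_{ab}y_{ib}\bar y_{ia})=\langle S_Ly,y\rangle,\\
\Tr(Sxx^*)&=\tr(S'_{ij}\bar y_{ja}y_{ia})=\langle S_Ry,y\rangle.\qedhere
\end{align*}
\end{proof}

Write $\delta=q+q^{-1}$ with $q<1$. Since $\delta\geq4$ we have $q^2<3/40$. Let
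$p_n$ be the Jones--Wenzl projection on $n$ strings \cite{We}, and let
$d_n=q^{-n}+q^{-n+2}+\cdots+q^n$ be its trace. Then $d_n\leq qd_{n+1}$ and
$d_{n-1}d_{n+1}=d_n^2-1$. Closing an outer string of $p_{n+1}$ gives
$(d_{n+1}/d_n)p_n$. Together with $U^*U=1$ and $UU^*=1$ respectively, this
yields
\begin{align}
\|(U\otimes\xi)p_{n+1}\|^2&=\frac{d_{n+1}}{d_n}\|\xi\|^2\qquad\mbox{if }\xi=\xi p_n,
\label{n1}\\
\|p_{n+1}(\bar U\otimes\xi)\|^2&=\frac{d_{n+1}}{d_n}\|\xi\|^2\qquad\mbox{if }\xi=p_n\xi.
\label{n2}
\end{align}
Let $\cap$ denote the cap on the first two top strings, and $\cup\in\X_{2,0}$
the top cup. If $x=(1\otimes p_n)x$, Wenzl's recursion says that
\begin{equation}\label{wenzl}
x-p_{n+1}x=\frac{d_{n-1}}{d_n}(1\otimes p_n)(\cup\otimes\cap x),\qquad
\|x-p_{n+1}x\|^2=\frac{d_{n-1}}{d_n}\|\cap x\|^2.
\end{equation}

\begin{definition}\label{chaindef}
Let $\beta\in[U]\cap\X_{1,1}$ be nonzero, with $\|\bar U^*\beta\|\leq\|\beta\|$.
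The left chain of $\beta$ is defined by
$$\xi_1=\beta,\qquad x_n=(U\otimes\xi_n)p_{n+1},\qquad\xi_{n+1}=p_{n+1}x_n.$$
We put $\nu_n=\|x_n\|^2=(d_{n+1}/d_n)\|\xi_n\|^2$ and define $\ell_n$ by
$\|\xi_{n+1}\|^2=(1-\ell_n)\nu_n$.
\end{definition}

Thus $\xi_n=p_n\xi_np_n$, and $\ell_n$ is the proportion lost at the $n$-th
step. For $T\in\X_{0,2}$ and $Z\in\X_{1,1}$ put
$$T\eta_n=(T\otimes\xi_n)(1\otimes p_{n+1}),\qquad Z\eta_n=(Z\otimes\xi_n)p_{n+1},$$
and write $\eta_n$ for $1\eta_n$. Then $\|\eta_n\|^2=\nu_n$, and
$\phi_n(T)=\langle T\eta_n,\eta_n\rangle/\nu_n$ is a state on $\X_{0,2}$ with
$$\|T\eta_n\|^2=\phi_n(T^*T)\nu_n,\qquad\|Z\eta_n\|^2=\phi_n(Z^*Z)\nu_n.$$
We set $\alpha_n=\phi_n(S)$ and $\Delta_n=\phi_n((S-1)^2)$.

\begin{lemma}\label{chain}
For a left chain we have $\ell_n\leq1/4$ for all $n$, so no $\xi_n$ is zero.
There is a constant $C$ such that for all $L$
$$\sum_{n\leq L}\ell_n\leq\frac14\sum_{n\leq L}\Delta_n+C,\qquad
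\sum_{n\leq L}\Big(1-\alpha_n-\frac43\ell_n\Big)\geq\frac17\sum_{n\leq L}\Delta_n-C.$$
\end{lemma}
\begin{proof}
Put $\kappa_n=\cap x_n$. Then $\kappa_n=p_{n-1}\kappa_np_{n+1}$, and by
(\ref{wenzl})
\begin{equation}\label{ell}
\ell_n\nu_n=\frac{d_{n-1}}{d_n}\|\kappa_n\|^2,\qquad
\nu_{n+1}=\frac{d_{n+2}}{d_{n+1}}(1-\ell_n)\nu_n.
\end{equation}
Note that $\cap(Z\otimes Z')=\bar Z^*Z'$ for $Z,Z'\in\X_{1,1}$, and that
$\bar U^*\bar U=S^2$.

We begin with $n=1$. Since $\|\kappa_1\|\leq\|\bar U^*\beta\|\leq\|\beta\|$, we
get $\ell_1\leq1/d_2\leq q^2$. Split $\bar U\eta_1$ by (\ref{wenzl}), and use
(\ref{n2}) and $\|U^*\beta\|=\|\beta\|$. This gives
$\phi_1(S^2)\leq1+1/d_2\leq1+q^2$.

For the inductive step, (\ref{wenzl}) gives
$\xi_{n+1}=x_n-\frac{d_{n-1}}{d_n}(1\otimes p_n)(\cup\otimes\kappa_n)$.
Straightening one string, we get for every $Z\in\X_{1,1}$
\begin{equation}\label{rec}
\cap(Z\eta_{n+1})=(\bar Z^*U\otimes\xi_n)p_{n+2}
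-\frac{d_{n-1}}{d_n}\,p_n(Z\otimes\kappa_n)p_{n+2}.
\end{equation}
We use this twice. In both cases we need that $(1\otimes\xi_n)p_{n+2}=0$,
because the unit of $\X_{0,2}$ is a cup.

Take $Z=U$. The left side is $\kappa_{n+1}$. In the first term on the right
$\bar U^*U=S$, which may be replaced by $S-t$ for any real $t$. So that term
has norm at most $\|(S-t)\eta_n\|$. Estimating the second term by (\ref{n1}),
$$\|\kappa_{n+1}\|\leq\sqrt{\phi_n((S-t)^2)\nu_n}
+\frac{d_{n-1}}{d_n}\sqrt{\frac{d_{n+2}}{d_{n+1}}}\,\|\kappa_n\|.$$
By (\ref{ell}),
$\ell_{n+1}(1-\ell_n)\nu_n=(d_n/d_{n+2})\|\kappa_{n+1}\|^2$. As $d_n/d_{n+2}$
and $d_{n-1}/d_{n+1}$ are at most $q^2$, it follows that
\begin{equation}\label{leak}
\sqrt{\ell_{n+1}(1-\ell_n)}\leq q\Big(\sqrt{\phi_n((S-t)^2)}+\sqrt{\ell_n}\Big).
\end{equation}

Take $Z=\bar U$. Now the first term of (\ref{rec}) vanishes, since $U^*U=1$. By
(\ref{n2}) the second has squared norm at most
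$(d_{n-1}/d_n)\|\kappa_n\|^2=\ell_n\nu_n$. Also
$\|p_{n+2}\bar U\eta_{n+1}\|^2\leq\nu_{n+1}$ by (\ref{n2}). Splitting
$\bar U\eta_{n+1}$ by (\ref{wenzl}) gives
$\phi_{n+1}(S^2)\nu_{n+1}\leq\nu_{n+1}+(d_n/d_{n+1})\ell_n\nu_n$, and so
\begin{equation}\label{square}
\phi_{n+1}(S^2)\leq1+q^2\frac{\ell_n}{1-\ell_n}.
\end{equation}

Suppose $\ell_n\leq1/4$ and $\phi_n(S^2)\leq1+q^2$. Then (\ref{square}) gives
$\phi_{n+1}(S^2)\leq1+q^2$, and (\ref{leak}) with $t=0$ gives
$$\sqrt{\ell_{n+1}}\leq\frac{2q}{\sqrt3}\Big(\sqrt{1+q^2}+\frac12\Big)<0.49.$$
So both bounds hold for all $n$.

Now (\ref{leak}) with $t=1$ gives
$\frac34\ell_{n+1}\leq2q^2(\Delta_n+\ell_n)$, hence
$5\ell_{n+1}\leq\Delta_n+\ell_n$. Summing this proves the first inequality of
the lemma. For $n\geq2$, (\ref{square}) gives
$$2(1-\alpha_n)=\Delta_n+1-\phi_n(S^2)\geq\Delta_n-\ell_{n-1}/10.$$
The second inequality follows from this and the first, because
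$\frac12-\frac14(\frac1{20}+\frac43)>\frac17$.
\end{proof}

This proof used only the diagram calculus, the two unitarity relations and the
self-adjointness of $S$. It therefore remains valid when all diagrams are given
a half turn, which exchanges left with right, top with bottom, and $S$ with
$S'$. So let $\beta'\in[U]\cap\X_{1,1}$ be nonzero with
$\|\beta'\bar U^*\|\leq\|\beta'\|$, and define its {\it right chain} by
$$\xi'_1=\beta',\qquad x'_n=p_{n+1}(\xi'_n\otimes U),\qquad\xi'_{n+1}=x'_np_{n+1}.$$
Lemma \ref{chain} holds for the corresponding numbers $\ell'_n$, $\alpha'_n$
and $\Delta'_n$. The last two are defined from $S'$ and the state on $\X_{2,0}$
given by the boxes $(p_{n+1}\otimes1)(\xi_n'\otimes T)$.

Given a left chain and a right chain, we form $y_n\in\X_{1,1}$ from
$\xi_n\otimes c\otimes\xi'_n$. On top, the $n+1$ strings of $\xi_n\otimes c$
enter a copy of $p_{n+1}$. Of the strings leaving it, $n$ bend to the right and
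join $\xi'_n$, and one is free. At the bottom, the $n+1$ strings of
$c\otimes\xi'_n$ enter a copy of $p_{n+1}$. Of the strings leaving it, $n$ bend
to the left and join $\xi_n$, and one is free. With labels,
$$(y_n)_{ia}=(\xi_n)_{k_1\dots k_n,\,b_1\dots b_n}\;c_{kb}\;
(\xi'_n)_{l_1\dots l_n,\,h_1\dots h_n}\;
(p_{n+1})^{k_1\dots k_nk}_{i\,l_n\dots l_1}\;
(p_{n+1})^{a\,b_1\dots b_n}_{h_n\dots h_1b}.$$

\begin{lemma}\label{test}
(1) $\|y_{n+1}\|=\sqrt{(1-\ell_n)(1-\ell'_n)}\,(1-d_{n+1}^{-2})\,\|y_n\|\neq0$.\par
(2) $\langle\Sigma y_n,y_m\rangle$ equals $\|y_{n+1}\|^2$ if $m=n+1$, and is
$0$ otherwise.\par
(3) $\langle S_Ly_n,y_m\rangle$ and $\langle S_Ry_n,y_m\rangle$ vanish for
$m\neq n$. For $m=n$ they equal $\alpha_n\|y_n\|^2$ and $\alpha'_n\|y_n\|^2$.
\end{lemma}
\begin{proof}
Each inner product is a closed diagram applied to a box
$\bar\zeta'\otimes\bar c\otimes\bar\zeta\otimes\xi\otimes c\otimes\xi'$ with
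$\xi,\xi',\zeta,\zeta'\in[U]$. By Lemma \ref{fresh} it is evaluated by replacing
$\bar c,c$ by a top and a bottom cup, and the other boxes by
$E(\bar\zeta\otimes\xi)$ and $E(\bar\zeta'\otimes\xi')$. These lie in $\T$,
because $U$ is planar.

A Temperley--Lieb diagram between $p_m$ and $p_n$ is zero for $m\neq n$, and is
a multiple of $p_n$ for $m=n$. In particular, let $\xi,\zeta\in\X_{n,n}$ with
$\zeta=p_n\zeta p_n$. Then $E(\bar\zeta\otimes\xi)$ is
$d_n^{-2}\langle\xi,\zeta\rangle$ times the box in which $p_n$ joins the two
halves, both on top and at the bottom. The constant is found by closing all
strings.

Ad (1): After these replacements the top of the diagram for $\|y_n\|^2$ is the
trace of $p_{n+1}(p_n\otimes1)p_{n+1}(1\otimes p_n)$, which is $d_{n+1}$. The
bottom is the same. Hence
\begin{equation}\label{norm}
\|y_n\|^2=\frac{d_{n+1}^2}{d_n^4}\|\xi_n\|^2\|\xi'_n\|^2.
\end{equation}
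Now use $\|\xi_{n+1}\|^2=(d_{n+1}/d_n)(1-\ell_n)\|\xi_n\|^2$, the same formula
for $\xi'_n$, and $d_nd_{n+2}=d_{n+1}^2-1$.

Ad (2): In $\Sigma y_n$ the new left box $U$ enters the lower $p_{n+1}$
alongside $\xi_n$, and the new right box $U$ enters the upper $p_{n+1}$
alongside $\xi'_n$. So $\Sigma y_n$ is the diagram defining $y_{n+1}$, with
$x_n,x'_n$ in place of $\xi_{n+1},\xi'_{n+1}$ and identities in place of the
two copies of $p_{n+2}$. Since $x_n=x_np_{n+1}$, we have
$E(\bar\xi_m\otimes x_n)=0$ unless $m=n+1$. For $m=n+1$ the projections
$p_{n+2}$ are supplied by $y_{n+1}$, and the computation leading to
(\ref{norm}) gives
$$\frac{d_{n+2}^2}{d_{n+1}^4}\langle x_n,\xi_{n+1}\rangle
\langle x'_n,\xi'_{n+1}\rangle=\|y_{n+1}\|^2.$$

Ad (3): In $S_Ly_n$ the box to the right of $c$ is still $\xi'_n$, and
$E(\bar\xi'_m\otimes\xi'_n)=0$ for $m\neq n$. The part of $y_n$ formed by
$\xi_n$, the lower $p_{n+1}$ and the free bottom string is $\eta_n$. In
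$S_Ly_n$ it is replaced by $S\eta_n$. For $T\in[U]\cap\X_{0,2}$, join the two
free bottom strings in $E(\bar\eta_n\otimes T\eta_n)$. The result lies in the
one dimensional space spanned by the box with $p_n$ on top and $p_{n+1}$ at the
bottom. Closing it shows that it is $\phi_n(T)$ times its value for $T=1$. This
proves the assertion for $S_L$, and a half turn gives the one for $S_R$.
\end{proof}

\noindent{\bf The end of the proof of Theorem \ref{key}:}\par
Suppose $S\neq1$. We have $\Tr(S^2)=\|\bar U\|^2=\Tr(1)$. If the spectrum of
$S$ missed $[-1,1)$ we would have $S^2\geq1$, hence $S^2=1$, hence $S=1$. So
for some $\e>0$ the spectral projection $h$ of $S$ for $[-1,1-\e]$ is nonzero.

Take the left chain of $\beta=U$ and the right chain of $\beta'=Uh$. Both are
defined, because $\|\bar U^*U\|=\|S\|=\|U\|$ and
$\|\beta'\bar U^*\|=\|hS\|\leq\|h\|=\|\beta'\|$. Apply (\ref{hess}) to
$y=\sum_{n=1}^L(-1)^ny_n/\|y_n\|$. By Lemma \ref{test}, and since
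$\sqrt{1-\ell}\geq1-\frac23\ell$ for $0\leq\ell\leq1/4$,
$$\sum_{n\leq L}(\alpha_n+\alpha'_n)\geq
2\sum_{n<L}\Big(1-\frac23\ell_n-\frac23\ell'_n-d_{n+1}^{-2}\Big).$$
The series $\sum d_n^{-2}$ converges, so
$$\sum_{n\leq L}\Big(1-\alpha_n-\frac43\ell_n\Big)
+\sum_{n\leq L}\Big(1-\alpha'_n-\frac43\ell'_n\Big)$$
is bounded above independently of $L$. By Lemma \ref{chain}, $\sum\Delta_n$ and
$\sum\Delta'_n$ converge, and therefore so does $\sum\ell'_n$.

We now estimate $\xi'_{n+1}$ in two ways. On the one hand
$$\frac{\|\xi'_{n+1}\|^2}{d_{n+1}}=\frac{\|\beta'\|^2}{d_1}\prod_{m\leq n}(1-\ell'_m),$$
which has a positive limit. On the other hand $\xi_n=p_nU^{\otimes n}p_n$, so
$$\xi'_{n+1}=p_{n+1}(\beta'\otimes U^{\otimes n})p_{n+1}=p_{n+1}(\beta'\eta_n).$$
We have $h\leq\e^{-2}(S-1)^2$ and
$\nu_n/d_{n+1}=\|\xi_n\|^2/d_n\leq\|U\|^2/d_1=1$. Hence
$$\frac{\|\xi'_{n+1}\|^2}{d_{n+1}}\leq\phi_n(h)\frac{\nu_n}{d_{n+1}}
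\leq\e^{-2}\Delta_n\longrightarrow0.$$
This is a contradiction. So $S=1$ and $U=\bar U$.\hfill$\square$

\subsection{The embedding theorem}
\begin{theorem}\label{main}
Let $N\subset M$ be II$_1$ factors with $16\leq[M:N]<\infty$. The following are
equivalent:\par
(1) $N\subset M$ is extremal;\par
(2) $N^\omega\subset M^\omega$ contains every Markov inclusion of index
$[M:N]$;\par
(3) $N^\omega\subset M^\omega$ contains some Markov inclusion of index
$[M:N]$.\par
\noindent The resulting commuting squares are nondegenerate.
\end{theorem}
\begin{proof}
In this proof $f$ runs over edges from an even vertex $v$ to an odd vertex $w$.

(1)$\Rightarrow$(2): Given $A\subset B$, embed $A$ in $N$ with matrix units
$a^v_{ij}$, preserving the trace, and take $r_v=a^v_{11}$ for $v$ even. By
Lemma \ref{max} and Th.~\ref{key} there is a unitary box $U$ with
$U_{\bar f}=U_f^*$. Put
$$b_f=\Big(\frac{\mu(w)}{\delta\mu(v)}\Big)^{1/4}U_f\in r_vM^\omega r_w.$$
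Write out $U^*U=1$, first for two edges leaving an even vertex and then for two
edges leaving an odd vertex. We obtain
\begin{align}
b_f^*b_{f'}&=\delta_{ff'}\,r_w&&\mbox{if }s(f)=s(f'),\label{c1}\\
E_N(b_fb_{f'}^*)&=\delta_{ff'}\frac{\mu(w)}{\delta\mu(v)}\,r_v
&&\mbox{if }t(f)=t(f').\label{c2}
\end{align}
By (\ref{c1}) and a comparison of traces, $\sum_{s(f)=v}b_fb_f^*=r_v$. So the
elements
$$a^{s(f)}_{i1}\,b_fb_{f'}^*\,a^{s(f')}_{1j},\qquad t(f)=t(f'),$$
are matrix units for a trace preserving copy of $B$ containing $A$. By
(\ref{c2}), $E_N$ maps each of them into $A$. Hence $E_N|_B=E_A$.

(2)$\Rightarrow$(3) follows from Lemma \ref{graph}.

(3)$\Rightarrow$(1): Choose minimal projections $r_v\in A$ and $r_w\in B$. The
matrix units of $B$ give partial isometries $b_f\in r_vBr_w$ satisfying
(\ref{c1}) and (\ref{c2}). Fix $w$, and put
$n_f=(\delta\mu(v)/\mu(w))^{1/2}b_f^*$ for $t(f)=w$. By (\ref{c2}) the
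$n_fe_Nn_f^*$ are mutually orthogonal subprojections of $r_w$. Their total
trace is $\delta^{-2}\sum_{t(f)=w}\mu(v)/K=\tau(r_w)$, so they add up to $r_w$.
Thus the $n_f$ form a basis of $r_wM^\omega$ over $N^\omega$, which proves
nondegeneracy.

It also follows that $\sum_fn_fxn_f^*=\delta^2\tau'(x)r_w$ for
$x\in N'\cap M$. Take the trace, multiply by $\mu(w)$ and sum over $w$. Since
$\tau(xr_v)=\tau(x)\tau(r_v)$, we get
$$\tau(x)\sum_{v\ {\rm even}}\mu(v)^2=\tau'(x)\sum_{w\ {\rm odd}}\mu(w)^2.$$
Both sums equal $\delta^{-1}\sum_f\mu(v)\mu(w)$, so $\tau(x)=\tau'(x)$.
\end{proof}

\subsection{Applications to bases}
We first restate the theorem without the ultrapower.

\begin{corollary}\label{approx}
Let $N\subset M$ be extremal with $[M:N]\geq16$, and let $A\subset B$ be a
finite dimensional Markov inclusion of the same index. For every $\e>0$ there
is a trace preserving embedding of $B$ in $M$ with $A\subset N$ and
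$\|E_N(b)-E_A(b)\|_2\leq\e\|b\|_\infty$ for all $b\in B$.
\end{corollary}
\begin{proof}
Represent $U$ by unitary boxes over $N\subset M$. Each of them satisfies
(\ref{c1}) exactly, and so defines an embedding of $B$. Equation (\ref{c2})
holds in the limit along $\omega$.
\end{proof}

\begin{corollary}\label{bases}
Let $N\subset M$ be extremal of integer index $n\geq16$, and let $G$ be any
group of order $n$. Then:\par
(1) There is a unitary representation $g\mapsto u_g$ of $G$ in $M^\omega$ which
is an orthonormal basis of $M^\omega$ over $N^\omega$. In particular there is a
basis $1,u,\dots,u^{n-1}$ with $u$ unitary and $u^n=1$.\par
(2) For every $\e>0$ there are a unitary representation $g\mapsto u_g$ of $G$
in $M$ and an orthonormal basis $\{b_g\}$ of $M$ over $N$ with
$\|b_g-u_g\|_2<\e$ for all $g$.
\end{corollary}
\begin{proof}
Ad (1): With its canonical trace, ${\mathbb C}\subset{\mathbb C}G$ is a Markov
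inclusion of index $n$. Indeed $\mu$ is proportional to $\sqrt n$ at the even
vertex and to $\dim\pi$ at an irreducible representation $\pi$. By
Th.~\ref{main} we get $u_g$ with $E_N(u_g^*u_{g'})=\delta_{gg'}$. Any $n$
orthonormal elements form a basis.

Ad (2): Since the index is an integer, $M$ has a basis $m_1,\dots,m_n$ with
$E_N(m_i^*m_j)=\delta_{ij}$ (\cite{PP1}). The basis in (1) is
$u_g=\sum_im_iw_{ig}$ for a unitary matrix $w$ over $N^\omega$. Lift $w$ to
unitary matrices over $N$, and lift ${\mathbb C}G$ to subalgebras of $M$.
\end{proof}

\begin{remark}
The hypothesis $[M:N]\geq16$ is needed for the numerical estimates of Lemma
\ref{chain}, and we do not expect it to be sharp. The ultrapower plays a more
serious role. It supplies the free circular elements and the maximum in Lemma
\ref{max}, and our argument gives no reason for a maximizing sequence to
converge in $M$. Cor.~\ref{bases} shows that a counterexample to $\cal Q$ of
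index at least $16$ could not be detected by any inequality that passes to the
ultrapower. Whether $\cal Q$ and $\cal Q$' hold exactly in $M$ remains open.
\end{remark}

\begin{thebibliography}{BCV}
\bibitem[BaN]{BaN} T. Banica and I. Nechita, {\it Almost Hadamard matrices with
complex entries}, Adv. Oper. Theory 3 (2018).
\bibitem[BCV]{BCV} M. Brannan, B. Collins and R. Vergnioux, {\it The Connes
embedding property for quantum group von Neumann algebras}, arXiv:1412.7788.
\bibitem[BG]{BG} K. C. Bakshi and V. P. Gupta, {\it A few remarks on
Pimsner--Popa bases and regular subfactors of depth 2}, Glasgow Math. J. 64
(2022).
\bibitem[Bi]{Bi} D. Bisch, {\it Bimodules, higher relative commutants and the
fusion algebra associated to a subfactor}, Fields Inst. Commun. 13 (1997).
\bibitem[BN]{BN} D. Bisch and R. Nicoar\u a, {\it Number-theoretic obstructions
for commuting square subfactors}, arXiv:2611.40225.
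\bibitem[Ca]{Ca} J. C\'aceres, {\it The relative dimension set of an extremal
subfactor of finite index}, arXiv:2611.02336.
\bibitem[CS]{CS} T. Ceccherini-Silberstein, {\it On subfactors with unitary
orthonormal bases}, J. Math. Sci. 137 (2006).
\bibitem[Fr]{Fr} T. Frankel, {\it Manifolds with positive curvature}, Pacific
J. Math. 11 (1961).
\bibitem[GJS]{GJS} A. Guionnet, V. F. R. Jones and D. Shlyakhtenko, {\it Random
matrices, free probability, planar algebras and subfactors}, Clay Math. Proc.
11 (2010).
\bibitem[J1]{J1} V. F. R. Jones, {\it Index for subfactors}, Invent. Math. 72
(1983).
\bibitem[J2]{J2} V. F. R. Jones, {\it Planar algebras, I}, arXiv:math/9909027.
\bibitem[JX]{JX} V. F. R. Jones and F. Xu, {\it Intersections of finite
families of finite index subfactors}, Internat. J. Math. 15 (2004).
\bibitem[NP]{NP} R. Nicoar\u a and S. Popa, {\it Rigidity phenomena for
weighted graphs of commuting-square subfactors}, arXiv:2612.02129.
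\bibitem[P1]{P1} S. Popa, {\it Relative dimension, towers of projections and
commuting squares of subfactors}, Pacific J. Math. 137 (1989).
\bibitem[P2]{P2} S. Popa, {\it Markov traces on universal Jones algebras and
subfactors of finite index}, Invent. Math. 111 (1993).
\bibitem[P3]{P3} S. Popa, {\it Free-independent sequences in type II$_1$
factors and related von Neumann algebras}, Ast\'erisque 232 (1995).
\bibitem[P4]{P4} S. Popa, {\it Independence properties in subalgebras of
ultraproduct II$_1$ factors}, J. Funct. Anal. 266 (2014).
\bibitem[P5]{P5} S. Popa, {\it W$^*$-representations of subfactors and
restrictions on the Jones index}, arXiv:2112.15148.
\bibitem[PP1]{PP1} M. Pimsner and S. Popa, {\it Entropy and index for
subfactors}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986).
\bibitem[PP2]{PP2} M. Pimsner and S. Popa, {\it Iterating the basic
construction}, Trans. Amer. Math. Soc. 310 (1988).
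\bibitem[Sc]{Sc} J. K. Schou, {\it Commuting squares and index for subfactors},
arXiv:1304.5907.
\bibitem[Sh]{Sh} J. B. Shearer, {\it On the distribution of the maximum
eigenvalue of graphs}, Linear Algebra Appl. 114/115 (1989).
\bibitem[Ve]{Ve} R. Vergnioux, {\it Orientation of quantum Cayley trees and
applications}, J. Reine Angew. Math. 580 (2005).
\bibitem[We]{We} H. Wenzl, {\it On sequences of projections}, C. R. Math. Rep.
Acad. Sci. Canada 9 (1987).
\end{thebibliography}
\end{document}
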